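\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\ESO}{\mathrm{ESO}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\near}{\operatorname{near}}
\newcommand{\body}{\operatorname{body}}
\newcommand{\mv}{\operatorname{mv}}
\newcommand{\Mem}{\mathit{Mem}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\First}{\mathit{First}}
\newcommand{\Look}{\mathit{Look}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\Level}{\mathsf{Level}}
\newcommand{\Addr}{\mathsf{Addr}}

\begin{document}
\title{Existential Second-Order Logic with One Universal Quantifier on Trees, Ordered Words and Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Existential second-order sentences with first-order prefix $\exists^*\forall\exists^*$ can express NP-complete properties. On words with successor, however, they define only regular languages, by a theorem of Eiter, Gottlob and Gurevich. We study how far this collapse extends. We prove that such sentences translate into monadic ones on all structures of bounded degree, and on words with a linear order. This classifies the regular prefix classes on ranked trees and on ordered words. Finally, we prove that the collapse fails for bounded treewidth: one fixed sentence is NP-complete, and not monadically definable, on structures of treewidth at most nine.
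\end{abstract}

\section{Introduction}
Existential second-order logic (ESO) captures NP~\cite{Fagin}, whereas monadic second-order logic (MSO) defines exactly the regular languages of words and trees~\cite{Buchi,TW}. Eiter, Gottlob and Gurevich~\cite{EGG} compared the two logics on words with a successor relation, for every first-order quantifier prefix. Their central result is that sentences
\begin{equation}\label{eq:spec}
\Psi=\exists\bar R\,\exists\bar z\,\forall x\,\exists\bar y.\ \varphi,
\end{equation}
with $\varphi$ quantifier-free and relation variables $\bar R$ of any arity, define only regular languages. Does this remain true on trees, in the presence of a linear order, or under bounded treewidth? To our knowledge all three questions have been open; see~\cite{EGS} for a survey of the area. We answer them here.

\paragraph{Motivating Example.}
Suppose every node of a tree has to nominate a $P$-labelled node that does not nominate it in return:
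\begin{equation}\label{eq:ex}
\exists R\,\forall x\,\exists y.\ P(y)\land R(x,y)\land\lnot R(y,x).
\end{equation}
A solution may arrange all $P$-nodes in a long cycle of nominations that ignores the shape of the tree. An automaton cannot follow such a cycle. But whenever a solution exists, so does a simpler one: three $P$-nodes nominate each other cyclically, and every other node nominates one of these three. In general the atoms of $\varphi$ also relate witnesses to each other, and redirecting one witness may destroy many others.\qed

\paragraph{\bf Realizability and Definability.}
We treat \eqref{eq:spec} as a synthesis problem, whose solution is a function from $x$ to $\bar y$. Our plan resembles that of Hajdu, Hozzov\'a, Kov\'acs and Wagner~\cite{HHKW}, who prove completeness of a synthesis calculus under a realizability assumption. They fix a hypothetical solution, use abstraction to keep computable and uncomputable terms apart, and build an interpretation in two layers, the second of which leaves the first intact. We use a different meaning of ``computable'': a witness is computable if it is close to $x$ or belongs to a fixed bounded set. Their calculus itself is not used.

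Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:problem} reduces monadic definability to the existence of computable witnesses. \emph{Our contributions} are these:
\begin{itemize}
\item We abstract the distant witnesses of an arbitrary solution (Section~\ref{sec:abs}), and prove that every realizable sentence has computable witnesses on structures of bounded degree and on ordered words (Section~\ref{sec:compl}). Hence \eqref{eq:spec} collapses to monadic ESO there. For bounded degree the translation has polynomial size.
\item We classify the prefixes that define only regular languages on ranked trees and on ordered words (Corollary~\ref{cor:class}).
\item We show that under bounded treewidth, \eqref{eq:spec} can be NP-complete and need not be definable in MSO (Section~\ref{sec:tw}).
\end{itemize}
Sections~\ref{sec:related} and~\ref{sec:summary} discuss earlier work and remaining questions. Proofs not given in the text are in the appendix.

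\section{Preliminaries}\label{sec:prel}
\paragraph{Structures.}
We fix a finite signature $\tau$ of relation symbols and constants. Structures are finite or countable, and $A$ denotes the universe. Two distinct elements are \emph{adjacent} if they occur together in a tuple of a $\tau$-relation. Distance, degree and treewidth refer to this graph. We write $\im h$ for the image of a map $h$.

\paragraph{Words and trees.}
A \emph{word} is a finite structure with letter predicates, a successor relation, and constants for its first and last positions. An \emph{ordered word} also has the order $<$. We ignore $<$ when defining adjacency, so ordered words have degree at most $2$. A \emph{ranked tree} is a finite labelled tree with child relations $S_1,\dots,S_r$, for a fixed $r$, and with constants for the root and the leftmost leaf. Words are the ranked trees that use only $S_1$. For all three kinds of structure, a language is regular iff it is definable in MSO~\cite{Buchi,TW}.

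\paragraph{Prefix classes.}
For a quantifier prefix $Q$, the class $\ESO(Q)$ consists of the sentences $\exists\bar R\,Q.\,\varphi$ with $\varphi$ quantifier-free. Equality is allowed. A sentence is in \emph{monadic ESO} if it has the form $\exists\bar P.\,\psi$ with $\bar P$ unary and $\psi$ first-order. We call $Q$ \emph{tame} if it is a subsequence of a prefix in $\exists^*\forall\exists^*$ or in $\exists^*\forall\forall$. We use the negative half of the classification in~\cite{EGG}: if $Q$ is not tame, then $\ESO(Q)$ defines a non-regular and an NP-complete language of words.

\section{The Witness Problem and How to Approach It}\label{sec:problem}
Let $\Psi$ be as in \eqref{eq:spec}, of length $n\ge2$. Once values for $\bar z$ are chosen, we regard $\bar z$ as constants. The \emph{terms} are $x$, the variables $\bar y$, and the constants of $\varphi$. There are at most $n$ terms and at most $n$ atoms.

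\begin{definition}[Solution]
A \emph{valuation at $a\in A$} maps the terms to $A$, sending $x$ to $a$ and each constant to its value. A \emph{solution} consists of values for $\bar z$, an interpretation of $\bar R$, and for each $a$ a valuation $h_a$ at $a$ that satisfies $\varphi$. If a solution exists, that is, if $\Psi$ holds, we call $\Psi$ \emph{realizable} in the structure.
\end{definition}

\begin{definition}[Stock]
A set $K\subseteq A$ is a \emph{stock} for a solution if, for every $a$, each element of $\im h_a$ lies in $K$ or within distance $n$ of $a$.
\end{definition}

A solution with a small stock is a conditional program: it reads a short label attached to $a$ and returns nearby elements or members of $K$. This leads to the following problem.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textsc{The Witness Problem.} Given $\Psi$ and a class of structures, find a bound $B$ such that $\Psi$ has a solution with a stock of size at most $B$ whenever it is realizable in a structure of the class.}}
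\end{center}

\begin{lemma}\label{lem:monadic}
If $B$ is such a bound for a class of degree at most $\Delta\ge2$, then $\Psi$ is equivalent on that class to a monadic ESO sentence of size polynomial in $n$, $\log\Delta$ and $\log(B+1)$. The sentence is computable from $\Psi$, $\Delta$ and $B$.
\end{lemma}

\section{Abstraction of Distant Witnesses}\label{sec:abs}
In this section and the next we fix a solution $(h_a)_{a\in A}$, called the \emph{original} solution. The structure has degree at most $\Delta\ge2$, or is an ordered word with $\Delta=2$. Put
\[
\beta=\Delta^{2n+1},\qquad T=4n^2\beta,\qquad \kappa=n\big((2T+1)(2n\beta+1)+3T\big).
\]
At most $\beta$ elements lie within distance $2n$ of any element.

\begin{definition}[Pattern, cluster]
The \emph{shape} of a valuation records which pairs of terms have equal values, which have adjacent values and, in an ordered word, which have increasing values. The \emph{pattern} of $a$ is the shape of $h_a$ together with the truth values of the atoms of $\varphi$ under $h_a$.

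Join two terms if their values under $h_a$ are equal or adjacent. The connected components are the \emph{clusters}. The cluster of $x$ is \emph{near}, and its set of values is $\near(a)$. The other clusters are \emph{far}.
\end{definition}

There are at most $2^{4n^2}$ patterns. The pattern determines the clusters, and two values in one cluster are at distance less than $n$.

Abstraction forgets the values of some far clusters, so that new values can be borrowed from other elements. On an ordered word a single donor is not enough. For example, a witness for $y<x<y'$ may take $y$ from a donor left of $x$, and $y'$ from a donor right of $x$. We therefore allow two kinds of donor.

\begin{definition}[Supply]\label{def:supply}
A \emph{supply of size $s$} is a partition of $A$ into at most $s$ \emph{groups}, each with the following data.
\begin{enumerate}
\item All members have the same pattern. Each far cluster is declared \emph{fixed}, \emph{primary} or \emph{secondary}. The valuations of all members agree on the fixed clusters, whose values form the \emph{core} of the group.
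\item There is a sequence of $2T$ \emph{primary donors} and a sequence of $\beta\kappa s+1$ \emph{secondary donors}. Donors have the pattern of the group and agree with its members on the fixed clusters. The \emph{petal} of a primary (secondary) donor $d$ is the set of values of $h_d$ on the primary (secondary) clusters. In each sequence the petals are pairwise disjoint. Donors with empty petals may be repeated.
\end{enumerate}
Let $Z_0$ be the union of all cores and primary petals. Let $a$ be a member of a group with a primary donor $d$ and a secondary donor $d'$. The valuation $a[d,d']$ follows $h_d$ on primary clusters, $h_{d'}$ on secondary clusters, and $h_a$ elsewhere. We require:
\begin{enumerate}\setcounter{enumi}{2}
\item If $a$ is at distance more than $n$ from $Z_0$, then $a[d,d']$ has the shape of $h_a$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:supply}
For degree at most $\Delta$ there is a supply of size $\Delta^{O(n^3)}$. For ordered words there is a supply whose size is bounded by a computable function of $n$.
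\end{lemma}

Call an atom of $\varphi$ \emph{mixed}, for a given group, if it contains terms from at least two of the three kinds of cluster: near, primary and secondary. Borrowing can only harm mixed atoms.

\begin{lemma}\label{lem:borrow}
Let $a$ be at distance more than $n$ from $Z_0$. In the original interpretation, each atom of $\varphi$ has the same truth value under $a[d,d']$ as under $h_a$, except possibly the mixed $\bar R$-atoms.
\end{lemma}

\section{Completeness of Bounded Stocks under Realizability}\label{sec:compl}
We now solve the witness problem.

\begin{theorem}[Completeness under Realizability]\label{thm:stock}
If $\Psi$ is realizable in a structure of degree at most $\Delta\geq2$, then it has a solution with a stock of size $\Delta^{O(n^3)}$. If $\Psi$ is realizable in an ordered word, then it has a solution with a stock whose size is bounded by a computable function of $n$.
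\end{theorem}

We fix a supply of size $s$ and construct new valuations $g_a$. A few exceptional elements keep their original valuations, and all others borrow. The new interpretation has two layers. The first keeps the original truth values of all atoms that do not depend on borrowing. The second assigns the mixed atoms. The main work is to choose donors so that the second layer contradicts neither the first layer nor itself (Lemma~\ref{lem:cons}).

\begin{definition}[Exceptional elements]
An element $e$ \emph{spoils} a primary donor $d$ of the group of $a$, \emph{for $a$}, if $\im h_e$ meets both $\near(a)$ and the petal of $d$. Let $E$ initially consist of the elements within distance $n$ of $Z_0$. As long as there is an $a\notin E$ for which elements of $E$ spoil at least $T/2$ donors, add $a$ to $E$. Finally, put $Z_1=Z_0\cup\bigcup_{e\in E}\im h_e$.
\end{definition}

\begin{lemma}\label{lem:E}
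The process stops with $|E|\le2\beta|Z_0|$, and $|Z_1|+3Tns\le\kappa s$.
\end{lemma}

An \emph{offer} of a group is a pair $o=(d,d')$ of a primary and a secondary donor. Its \emph{petals} are those of $d$ and $d'$. Their union with the core is $\body(o)$. As in the cycle of three nodes for \eqref{eq:ex}, we arrange offers in three generations.

\begin{lemma}\label{lem:offers}
One can choose for each group $T$ offers in each of three \emph{generations} $0,1,2$ such that:
\begin{enumerate}
\item[(O1)] the secondary petals of all chosen offers, over all groups, avoid $Z_1$ and are at distance more than $n$ from one another;
\item[(O2)] offers of the same group and generation use different entries of the sequence of primary donors;
\item[(O3)] if $\near(b)$ meets the secondary petal of an offer, then $\im h_b$ avoids the primary petal of that offer.
\end{enumerate}
\end{lemma}

By (O1), $\near(a)$ meets the secondary petal of at most one chosen offer. If there is such an offer, we call it the \emph{host} of $a$.

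\begin{definition}[New valuations]\label{def:new}
For $e\in E$ let $g_e=h_e$. Enumerate the other elements. In its turn, $a$ selects a chosen offer $(d,d')$ of its group, and we set $g_a=a[d,d']$. If $a$ has a host of generation $\gamma$, it selects from generation $\gamma+1\bmod3$. Otherwise it selects from generation $0$. The selected offer must satisfy:
\begin{enumerate}
\item[(C1)] no element of $E$ spoils $d$ for $a$;
\item[(C2)] for each $b$ within distance $2n$ of $a$, its petals avoid $\im h_b$, and also $\im g_b$ if $g_b$ is already defined;
\item[(C3)] its petals avoid the body of the host of $a$, if there is one.
\end{enumerate}
\end{definition}

Such an offer exists. Condition (C1) excludes fewer than $T/2$ of the $T$ candidates. The petals of the candidates are pairwise disjoint, so (C2) and (C3) exclude at most $2n\beta+n\le T/2$.

For each $\bar R$-atom of $\varphi$, we say that $a$ \emph{demands} its instance under $g_a$, with the truth value recorded in the pattern of $a$.

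\begin{lemma}\label{lem:cons}
No ground atom is demanded with both truth values.
\end{lemma}

These lemmas yield the theorem.

\begin{proof}[of Theorem~\ref{thm:stock}]
Take a supply from Lemma~\ref{lem:supply}. By Lemma~\ref{lem:cons} we can interpret $\bar R$ so that all demands are met. By Lemma~\ref{lem:borrow} the remaining atoms have the same values under $g_a$ as under $h_a$. So every $g_a$ satisfies $\varphi$. The union of $Z_1$ and the chosen secondary petals is a stock. By Lemma~\ref{lem:E} it has at most $\kappa s$ elements, and $\kappa=\Delta^{O(n)}$.\qed
\end{proof}

\begin{remark}
Exponential stocks are necessary. With $k$ unary relation variables, a sentence of length polynomial in $k$ can require for each $x$ a $y$ whose $k$-bit label is that of $x$ plus one, modulo $2^k$. On a structure without edges, every stock then has at least $2^k$ elements.
\end{remark}

Combining Theorem~\ref{thm:stock} with Lemma~\ref{lem:monadic} gives the collapse.

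\begin{corollary}[Collapse]\label{cor:collapse}
Every sentence \eqref{eq:spec} is effectively equivalent to a monadic ESO sentence on structures of degree at most $\Delta$, and on ordered words. In the first case the new sentence has size polynomial in $n$ and $\log\Delta$.
\end{corollary}

The first case includes infinite words and infinite ranked trees with their successor relations. It also includes grids, and unranked trees given by first-child and next-sibling relations.

\begin{corollary}[Classification]\label{cor:class}
On ranked trees, and on ordered words, $\ESO(Q)$ defines only regular languages iff $Q$ is tame. For every other $Q$ it defines an NP-complete language.
\end{corollary}

\section{Hardness under Bounded Treewidth}\label{sec:tw}
By Corollary~\ref{cor:collapse} and Courcelle's theorem~\cite{Courcelle}, a fixed sentence \eqref{eq:spec} can be evaluated in linear time when both degree and treewidth are bounded. The bound on the degree cannot be dropped.

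\begin{theorem}[Hardness]\label{thm:tw}
There is a sentence $\Psi_0$ in $\ESO(\forall\exists^*)$, with relation variables of arity at most two, such that on finite structures of treewidth at most $9$:
\begin{enumerate}
\item deciding $\Psi_0$ is NP-complete;
\item $\Psi_0$ is not equivalent to any MSO sentence.
\end{enumerate}
\end{theorem}

The proof simulates a second universal quantifier by counting. If $2^k$ elements must be pairwise distinguished by witnesses from a set of size $k$, then every member of that set is used as a witness. In this way we can check a property of all $k$ members. With such checks we maintain addresses for doubly exponentially many elements. These in turn allow us to check larger sets.

\paragraph{Constraints.}
We use binary relation variables $P_0,P_1,P_2,D$, unary ones $C_1,C_2$, and input relations $\Mem,\Succ,\First$. The construction below uses a fixed finite set of existential formulas $\chi(\bar v)$. For each of them we add input relations $\mathit{Is}_\chi$ and $\mathit{Arg}_\chi$. Let $\Psi_0$ be the prenex form of
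\[
\exists P_0P_1P_2DC_1C_2\ \forall x.\ \bigwedge_\chi\Big(\mathit{Is}_\chi(x)\to\exists\bar v.\big(\mathit{Arg}_\chi(x,\bar v)\land\chi(\bar v)\big)\Big).
\]
To \emph{impose} $\chi(\bar v)$ on given nodes $\bar v$, we add a fresh node $x$ with $\mathit{Is}_\chi(x)$ and the single tuple $\mathit{Arg}_\chi(x,\bar v)$. Then $\Psi_0$ holds iff some interpretation satisfies all imposed constraints. We call $y$ a \emph{member} of $e$ if $\Mem(e,y)$.

\begin{definition}[Register]
A \emph{register of height $m\ge1$} has two nodes $e$ and $f$. The members of $e$ are $y_0,\dots,y_m$, with $\First(y_0)$ and $\Succ(y_i,y_{i+1})$. The members of $f$ form disjoint sets $X_0,\dots,X_m$. Here $X_0=\{b_0,b_1\}$, and for $i\ge1$ we fix a bijection $z\mapsto(z^1,z^2)$ from $X_i$ to $X_{i-1}\times X_{i-1}$. Thus $|X_i|=2^{2^i}$. The bijections are not part of the structure. The \emph{frame} is $\{e,f,b_0,b_1\}$.

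In an interpretation, a node $u$ \emph{has level $i$} if $y_i$ is the only member $y$ of $e$ with $P_0(u,y)$. It \emph{has the address of $z\in X_i$} if it has level $i$ and, when $i\ge1$, the element $z^j$ is the only $r\in X_{i-1}$ with $P_j(u,r)$, for $j=1,2$.
\end{definition}

Addresses are resolved by the following formula, whose parameters $e,f$ we suppress:
\begin{align*}
\Look(u,z):=\exists y,y',p,q.\ &\Mem(e,y)\land\Succ(y',y)\land\Mem(f,z)\land\Mem(f,p)\land\Mem(f,q)\\
&\land P_0(u,y)\land P_0(z,y)\land P_0(p,y')\land P_0(q,y')\\
&\land P_1(u,p)\land P_1(z,p)\land P_2(u,q)\land P_2(z,q).
\end{align*}

\begin{lemma}\label{lem:look}
Let $i\geq1$. Suppose that, for every $j$, the elements of $X_j$ have level $j$, and that each element of $X_i$ has its own address. If $u$ has the address of $z\in X_i$, then $\Look(u,z')$ holds iff $z'=z$.
\end{lemma}

A \emph{check} is one of the formulas $\top$ and
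\begin{align*}
\mathit{init}(w,y)&:=P_0(w,y)\leftrightarrow\First(y),\\
\mathit{next}(w,w',y)&:=(\First(y)\land\lnot P_0(w',y))\\
&\qquad\lor\exists y'.\big(\Succ(y',y)\land(P_0(w',y)\leftrightarrow P_0(w,y'))\big).
\end{align*}

\begin{definition}[Gadgets]\label{def:gadgets}
We define three gadgets by simultaneous recursion. The first two refer to a given register of height $m$. A \emph{handle for $z$} is a fresh node $u$ together with $\Addr(u,z)$. To \emph{equip} a register is to add $\Addr(z,z)$ for every member $z$ of $f$.
\begin{itemize}
\item $\Level(u,i)$. Put $w_i=u$ and create fresh nodes $w_0,\dots,w_{i-1}$. Add $\Sweep(e,m+1,\mathit{init}(w_0,\cdot))$, and add $\Sweep(e,m+1,\mathit{next}(w_{j-1},w_j,\cdot))$ for $1\le j\le i$.

\item $\Addr(u,z)$, for $z\in X_i$. Add $\Level(u,i)$. If $i\geq1$, then for each $r\in X_{i-1}$ let $\lambda_r(v)$ be $\pm P_1(u,v)\land\pm P_2(u,v)$, where the $j$th sign is positive iff $r=z^j$. If $i=1$, impose $\lambda_r(r)$. If $i\ge2$, create a handle $u_r$ for $r$ and impose $\exists v.(\Look(u_r,v)\land\lambda_r(v))$.

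\item $\Sweep(c,k,\chi(\bar v,\cdot))$, for a node $c$ and a check $\chi$. If $k\le3$, impose that $c$ has $k$ distinct members $y$ with $\chi(\bar v,y)$. If $k\ge4$, create and equip a fresh register of height $\ell=\lceil\log_2k\rceil$, and choose $U\subseteq X_\ell$ of size $2^k$. For each pair of distinct elements of $U$, create handles $u,u'$ for them and impose
\[
\exists z,z',y.\ \Look(u,z)\land\Look(u',z')\land\Mem(c,y)\land\chi(\bar v,y)\land\lnot\big(D(z,y)\leftrightarrow D(z',y)\big).
\]
\end{itemize}
\end{definition}
The recursion terminates, because $\lceil\log_2k\rceil+1<k$ for $k\ge4$.

\begin{lemma}[Soundness of the Gadgets]\label{lem:sound}
Suppose an interpretation satisfies all imposed constraints. Then $\Sweep(c,k,\chi(\bar v,\cdot))$ ensures that at least $k$ members $y$ of $c$ satisfy $\chi(\bar v,y)$. In an equipped register, $\Level(u,i)$ ensures that $u$ has level $i$, and $\Addr(u,z)$ ensures that $u$ has the address of $z$.
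\end{lemma}

\begin{lemma}\label{lem:size}
An equipped register of height $m$, with at most $|X_m|^2$ further handles, can be built in time polynomial in $|X_m|$. The structures in the following proof have treewidth at most $9$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:tw}]
We first describe an \emph{intended interpretation}. Each node receives at most one level and at most one address in Definition~\ref{def:gadgets}, where the node $w_j$ receives level $j$. Interpret $P_0,P_1,P_2$ by exactly these levels and addresses. In each $\Sweep(c,k,\dots)$ with $k\ge4$ where $c$ has $k$ members, let the sets $\{y\mid D(z,y)\}$, for $z\in U$, be the $2^k$ sets of members of $c$. These choices are independent, since every such sweep has its own register. All checks $\mathit{init}$ and $\mathit{next}$ then hold at all members concerned. By Lemma~\ref{lem:look}, all constraints of the gadgets are satisfied.

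(1) Membership in NP is clear. For hardness, let $G$ be a graph with $\nu\ge4$ vertices. Take the least $m\geq1$ with $|X_m|\ge\nu$, so $|X_m|\le\nu^2$. Create and equip a register of height $m$, and identify the vertices with distinct elements of $X_m$. Encode three colours by three mutually exclusive Boolean combinations of $C_1,C_2$. For each edge, create handles $u,u'$ for its endpoints. Impose that some $z,z'$ with $\Look(u,z)$ and $\Look(u',z')$ both have a colour, and that their colours differ. By Lemmas~\ref{lem:look} and~\ref{lem:sound}, any satisfying interpretation gives a proper $3$-colouring of the non-isolated vertices. Conversely, a proper $3$-colouring extends the intended interpretation to a satisfying one. By Lemma~\ref{lem:size} this is a polynomial reduction to treewidth at most $9$.

(2) Let $S_{k,j}$ consist of a node $c$ with $j$ members, together with $\Sweep(c,k,\top)$. The members occur in no other tuple. The intended interpretation shows that $S_{k,k}$ satisfies $\Psi_0$. By Lemma~\ref{lem:sound}, $S_{k,k-1}$ does not. Both structures arise by gluing the same gadget to the centre of a star. For each quantifier rank, all sufficiently large stars with a distinguished centre satisfy the same MSO sentences of that rank, and gluing at the centre preserves this equivalence. Both facts follow from the usual MSO game~\cite{Libkin}. Hence no MSO sentence separates $S_{k,k}$ from $S_{k,k-1}$ for all $k$.\qed
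\end{proof}

\section{Related Work}\label{sec:related}
\paragraph{Prefix Classes of ESO.}
The closest result is that of Eiter, Gottlob and Gurevich~\cite{EGG} for words with successor. Their proof also relocates distant witnesses, by a combinatorial argument on hypergraphs. Corollary~\ref{cor:collapse} extends their collapse to all structures of bounded degree and to ordered words. The complexity of the prefix classes over arbitrary graphs is classified in~\cite{GKS,Tantau}. Hardness on arbitrary graphs already occurs for monadic sentences, and such sentences are tractable under bounded treewidth. Theorem~\ref{thm:tw} therefore depends essentially on the binary relation variables.

\paragraph{Synthesis under Realizability.}
Working from an assumed solution, abstracting, and interpreting in two layers also appear in~\cite{HHKW}. There, uncomputable symbols are separated from computable ones by a term ordering and an inference rule. Here, the separation is by distance and by the conditions (C1)--(C3).

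\paragraph{Model Constructions.}
Cores, petals and the splitting in Lemma~\ref{lem:supply} adapt the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}. Keeping the witnesses of a few exceptional elements and cycling through three generations are devices familiar from two-variable logic~\cite{GKV}. Shelah~\cite{Shelah} decides satisfiability for the prefix $\exists^*\forall\exists^*$ with one unary function. That problem permits changing the underlying structure, which ours does not. Addressing a large set through a smaller one is in the tradition of Stockmeyer's yardsticks~\cite{Stockmeyer}.

\section{Summary and Outlook}\label{sec:summary}
On structures of bounded degree and on ordered words, a realizable sentence with one universal quantifier always has a solution whose distant witnesses come from a bounded stock. Relation variables of higher arity can then be eliminated, and the classification known for words holds for ranked trees and ordered words as well. Under bounded treewidth the same sentences reach NP-completeness. Our results do not cover unranked trees given by the child relation, or trees with the descendant order. We also leave open how many existential quantifiers Theorem~\ref{thm:tw} requires.

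\appendix
\section{Proofs from Sections~\ref{sec:problem} and~\ref{sec:abs}}

\begin{proof}[of Lemma~\ref{lem:monadic}]
Besides $\bar z$, the new sentence guesses the following by unary predicates: a set $K$; for each element a colour and, for each variable $y_j$, a code, both of $\lceil\log_2(B+\Delta^{2n+1})\rceil$ bits; and a set $V_\alpha$ for each $\bar R$-atom $\alpha$ of $\varphi$. Let $\mathit{Ptr}(x,\bar y)$ say that each $y_j$ lies in $K$ or within distance $n$ of $x$, and that the colour of $y_j$ is the $j$th code of $x$. The sentence asserts:
\begin{enumerate}
\item For each $x$ there is $\bar y$ with $\mathit{Ptr}(x,\bar y)$ such that $\varphi$ holds after replacing each $\bar R$-atom $\alpha$ by $V_\alpha(x)$.
\item Suppose $\mathit{Ptr}(x,\bar y)$ and $\mathit{Ptr}(x',\bar y')$. If $\alpha$ at $(x,\bar y)$ and $\alpha'$ at $(x',\bar y')$ have the same relation symbol and equal arguments, then $V_\alpha(x)\leftrightarrow V_{\alpha'}(x')$.
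\end{enumerate}
This has the stated size. If it holds, then by 2 the sets $V_\alpha$ consistently define relations $\bar R$, and by 1 these satisfy $\Psi$.

Conversely, take a solution with a stock $K$ of size at most $B$. Give each element of $K$ its own colour. Colour the others greedily with $\Delta^{2n+1}$ further colours, so that distinct elements within distance $2n$ differ. Let the $j$th code of $a$ be the colour of $h_a(y_j)$, and let $V_\alpha(a)$ be the value of $\alpha$ under $h_a$. Then $\mathit{Ptr}(a,\bar y)$ holds only for $h_a(\bar y)$, so both assertions hold.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:supply}]
A \emph{class} is a set of elements with a common pattern, together with a set of \emph{moving} far clusters, such that the valuations of its members agree on all other far clusters. Let $\mv(a)$ be the set of values of $h_a$ on the moving clusters. Members are \emph{disjoint} if these sets are. We start with one class for each pattern, with all far clusters moving.

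Let $Y$ be a finite set. The members of a class with $\mv(a)\cap Y\ne\emptyset$ can be \emph{split} into at most $n|Y|\beta^n$ classes with fewer moving clusters. To do so, choose for each such member a moving cluster with a value in $Y$, and sort the members by this cluster and its valuation. All values of that cluster lie within distance $n$ of one element of $Y$, which gives the bound.

A final class without moving clusters becomes a group with all far clusters fixed. Any member, repeated, serves as its donors.

\smallskip\noindent\emph{Bounded degree.}
In a class with moving clusters, pick pairwise disjoint members until $2T$ are picked or no further pick is possible. Let $Y$ be the union of their sets $\mv(\cdot)$. Split off the members that meet $Y$, and treat the resulting classes recursively. If any member remains, it could have been picked, so there are $2T$ picks.

The remaining members form a group. Its moving clusters are primary, and the picks are its primary donors. It has no secondary clusters, so one donor, repeated, serves as the secondary sequence. For condition 3 of Definition~\ref{def:supply}, only pairs consisting of a near and a primary term need checking. Every other pair is valued as under $h_a$ or as under $h_d$. If $a$ is at distance more than $n$ from $Z_0$, then $\near(a)$ is disjoint from and not adjacent to the petal, as required.

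The recursion has depth at most $n$. So there are at most $2^{4n^2}(1+2n^2T\beta^n)^n=\Delta^{O(n^3)}$ groups.

\smallskip\noindent\emph{Ordered words.}
Each class is \emph{raw} or \emph{trimmed}; the initial classes are raw. We keep a counter $t$ bounding the number of classes, initially $2^{4n^2}$. Put $H(t)=2\beta\kappa t+1$. We apply two operations to classes with moving clusters for as long as possible.
\begin{itemize}
\item \emph{Trim} a raw class. Scan its members from the left, picking each one that is disjoint from the earlier picks, until there are $2T$ picks or the scan ends. Do the same, independently, from the right. Let $Y$ be the union of the sets $\mv(\cdot)$ of all picks. Split the members that meet $Y$ into raw classes. The remaining members, if any, form a trimmed class. Neither scan reached them, since it would have picked them. So there are $2T$ left picks to the left of all of them, and $2T$ right picks to the right of all of them.
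\item \emph{Break} a trimmed class that has no $2H(t)$ pairwise disjoint members. Let $Y$ be the union of the sets $\mv(\cdot)$ of a maximal disjoint family. Every member meets $Y$. Split the whole class into raw classes.
\end{itemize}
After each operation replace $t$ by $J(t)=t+n\,(4Tn+2nH(t))\,\beta^n$, which again bounds the number of classes.

Give a class with $j$ moving clusters rank $2j+1$ if it is raw, and rank $2j$ if it is trimmed. Each operation replaces a class by classes of smaller rank. Define
\[
G_0(t)=t,\qquad G_{j+1}(t)=(G_j\circ J)^t\big(G_j(t)\big).
\]
A run that starts with counter $t$ and operates only on ranks below $j$ keeps the counter at most $G_j(t)$. This follows by induction on $j$: a run on ranks at most $j$ creates no class of rank $j$, so it has at most $t$ operations of rank $j$, separated by runs on lower ranks. Hence the process stops, with $t\le G_{2n+2}(2^{4n^2})$.

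Each final class with moving clusters is trimmed and has pairwise disjoint members $a_1<\dots<a_{2H}$, where $H=H(t)$. We divide it into two groups. For the members $a\le a_H$, the moving clusters to the left of $x$ are primary, with the left picks as donors. Those to the right of $x$ are secondary, with donors $a_{H+1},\dots,a_{2H}$. For the members $a>a_H$ we exchange left and right, and use $a_1,\dots,a_H$ as secondary donors. This gives at most $s=2t$ groups, and $H=\beta\kappa s+1$.

It remains to check condition 3. By symmetry assume $d<a<d'$. The sets $\near(d)$, $\near(a)$ and $\near(d')$ are intervals, and they are translates of one another because the patterns agree. So the primary petal lies to the left of $\near(a)$, the secondary petal lies to its right, and neither is adjacent to it. This settles all pairs of terms from two different kinds among near, primary and secondary. Every other pair is valued as under one of $h_a,h_d,h_{d'}$.\qed
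\end{proof}

\begin{proof}[of Lemma~\ref{lem:borrow}]
An atom that is not mixed has the same arguments as under one of $h_a,h_d,h_{d'}$, and $a,d,d'$ have the same pattern. The value of an equality or order atom is determined by the shape. Any other mixed $\tau$-atom has two distinct non-adjacent arguments, both under $h_a$ and under $a[d,d']$. It is therefore false under both.\qed
\end{proof}

\section{Proofs from Section~\ref{sec:compl}}

\begin{proof}[of Lemma~\ref{lem:E}]
Initially $E$ has $e_0\le\beta|Z_0|$ elements. For a fixed $e$, at most $n\beta$ sets $\near(a)$ meet $\im h_e$. For each such $a$, the set $\im h_e$ meets at most $n$ of the disjoint primary petals of its group. So $e$ accounts for at most $n^2\beta$ spoiled pairs $(a,d)$. After $k$ additions we have $kT/2\le n^2\beta(e_0+k)$. Since $T=4n^2\beta$, this gives $k\le e_0$. Finally, $|Z_0|\le sn(2T+1)$ and $|Z_1|\le(2n\beta+1)|Z_0|$.\qed
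\end{proof}

\begin{proof}[of Lemma~\ref{lem:offers}]
Choose the secondary donors one at a time, $3T$ for each group. By Lemma~\ref{lem:E}, at most $\beta\kappa s$ elements lie within distance $n$ of $Z_1$ or of a secondary petal chosen earlier. A group has $\beta\kappa s+1$ pairwise disjoint secondary petals, so one of them avoids these elements. This gives (O1).

Divide the donors chosen for a group into three generations of size $T$, and pair them with primary donors one at a time. At most $n\beta$ sets $\near(b)$ meet a given secondary petal, so (O3) excludes at most $n^2\beta\le T$ primary donors. Condition (O2) excludes fewer than $T$. One of the $2T$ primary donors remains.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cons}]
The valuations $g_a$ and $h_a$ identify the same terms. So no single element makes contradictory demands.

The \emph{first layer} consists of all demands by elements of $E$, and all demands from atoms that are not mixed. By Lemma~\ref{lem:borrow} these agree with the original interpretation, and hence with each other.

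It remains to consider a ground atom $\alpha$ that some $a\notin E$ demands through a mixed atom, and that is also demanded by some $b\neq a$. All arguments of $\alpha$ then lie in $\im g_b$. We use two facts. If $b\in E$, then $\im g_b=\im h_b\subseteq Z_1$. If $b\notin E$ selects $o$, then $\im g_b=\near(b)\cup\body(o)$, where $\near(b)$ and the secondary petal avoid $Z_0$, while the core and the primary petal lie in $Z_0$.

\medskip\noindent\textbf{Case 1.} \emph{The atom $\alpha$ has an argument $u\in\near(a)$.} It also has an argument $y$ in a petal selected by $a$. We derive a contradiction.

\smallskip\noindent\emph{Subcase 1.1: $b\in E$.} Then $y\in Z_1$, so by (O1) $y$ lies in the primary petal. Thus $b$ spoils the primary donor of $a$, contrary to (C1).

\smallskip\noindent\emph{Subcase 1.2: $b\notin E$ and $u\in\near(b)$.} Then $a$ and $b$ are within distance $2n$. By (C2), $y\notin\im h_b$, so $y$ lies in a petal selected by $b$. This contradicts (C2) for whichever of $a,b$ selected later.

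\smallskip\noindent\emph{Subcase 1.3: $b\notin E$ and $u\notin\near(b)$.} Since $u\notin Z_0$, it lies in the secondary petal of the offer $o$ selected by $b$. Let $\gamma$ be the generation of $o$. Then $o$ is the host of $a$, so $a$ selects from generation $\gamma+1$. By (C3), $y\notin\body(o)$. Hence $y\in\near(b)$, and $y\notin Z_0$. So $y$ lies in the secondary petal selected by $a$, and the offer of $a$ is the host of $b$. Therefore $b$ selects from generation $\gamma+2$, which differs from $\gamma$ modulo $3$. This is a contradiction.

\medskip\noindent\textbf{Case 2.} \emph{No argument of $\alpha$ lies in $\near(a)$.} Let $o$ be the offer selected by $a$. All arguments of $\alpha$ lie in $\body(o)$. One of them, $y$, lies in the secondary petal, and another, $y'$, in the primary petal. Since $y\notin Z_1$, we have $b\notin E$.

\smallskip\noindent\emph{Subcase 2.1: $y\in\near(b)$.} Then $o$ is the host of $b$. Since $y'\in Z_0$, it lies in the core of $b$ or in a petal selected by $b$. The first is excluded by (O3), and the second by (C3).

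\smallskip\noindent\emph{Subcase 2.2: $y\notin\near(b)$.} Then $y$ lies in the secondary petal selected by $b$. By (O1), $b$ also selects $o$. So $a$ and $b$ have the same pattern, and $g_a,g_b$ agree on all far clusters. The atom of $\varphi$ through which $b$ demands $\alpha$ contains only terms from far clusters, since $\near(b)$ avoids $\body(o)$. Hence $a$ makes the same demand through that atom. The demands of $a$ are consistent, so $a$ and $b$ demand the same value.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:class}]
For $\exists^*\forall\exists^*$ apply Corollary~\ref{cor:collapse}.

For $\exists^*\forall\forall$ the following local argument works on every structure; for words the result is in~\cite{EGG}. Treat the leading variables as constants, and write the matrix as $\varphi(x,y)$. The ground $\bar R$-atoms with at most one argument value outside the constants can be recorded by finitely many unary predicates, subject to first-order consistency conditions. Now let $a\ne b$ be elements that are not constants. An atom containing both $a$ and $b$ matters only to $\varphi(a,b)$ and $\varphi(b,a)$. So it suffices to state, for each pair, that some consistent assignment to these finitely many atoms makes both formulas true. This is a first-order condition on the unary predicates.

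If $Q$ is not tame, take the sentences provided by~\cite{EGG}. They can be read over ordered words, and over ranked trees. Restricting a regular tree language to words gives a regular language, so the resulting languages are still non-regular and NP-complete, respectively.\qed
\end{proof}

\section{Proofs from Section~\ref{sec:tw}}

\begin{proof}[of Lemma~\ref{lem:look}]
For $z'=z$, take $y=y_i$, $y'=y_{i-1}$, $p=z^1$ and $q=z^2$. Conversely, assume $\Look(u,z')$. The level of $u$ forces $y=y_i$, and so $y'=y_{i-1}$. Hence $z'\in X_i$ and $p,q\in X_{i-1}$. The address of $u$ gives $(p,q)=(z^1,z^2)$, and the address of $z'$ gives $(p,q)=(z'^1,z'^2)$. Thus $z'=z$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:sound}]
We first show that if the claim holds for sweeps with parameter $m+1$, then it holds for $\Level$ and $\Addr$ in equipped registers of height $m$.

The node $e$ has exactly $m+1$ members, so each sweep in $\Level(u,i)$ enforces its check at all of them. Thus $w_0$ has level $0$ and, inductively, $w_j$ has level $j$. In particular, all members of $f$ have the correct levels.

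For $\Addr(u,z)$ with $z\in X_i$ we use induction on $i$. The cases $i\le1$ are immediate. For $i\ge2$, the elements of $X_{i-1}$ have their own addresses, and each handle $u_r$ has the address of $r$. By Lemma~\ref{lem:look}, the constraint for $r$ forces $\lambda_r(r)$. This holds for all $r\in X_{i-1}$, so $u$ has the address of $z$.

We now prove the claim for sweeps by induction on $k$. It is immediate for $k\le3$. For $k\ge4$, the induction hypothesis and the preceding argument apply to the fresh register. Let $Y$ be the set of members $y$ of $c$ with $\chi(\bar v,y)$. By Lemma~\ref{lem:look}, the $2^k$ sets $\{y\in Y\mid D(z,y)\}$, for $z\in U$, are pairwise different. Hence $|Y|\ge k$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:size}]
\emph{Size.} Let $\sigma(k)$ be the largest size of a sweep with parameter $k$. Consider a register of height $m$, and put $N=|X_m|$. A $\Level$ gadget, with constant overhead, has size at most $L=O((m+1)\sigma(m+1))$. The size of $\Addr$ for an element of $X_i$ is at most $a_i$, where $a_0=L$ and $a_i=L+|X_{i-1}|(a_{i-1}+L)$. Therefore
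\[
a_i+L\le2L\prod_{j<i}(|X_j|+1)=2L(|X_i|-1).
\]
So the equipped register with $N^2$ further handles has size $O(N^3L)$. In a sweep with $k\ge4$ we have $N<2^{2k}$. This gives $\sigma(k)\le2^{O(k)}\sigma(\lceil\log_2k\rceil+1)$, and hence $\sigma(k)=2^{O(k)}$. Thus $L=2^{O(m)}$, which is polynomial in $N$. The construction takes time polynomial in its size.

\smallskip\noindent\emph{Treewidth.} Each gadget meets the rest of the structure only in its \emph{interface}. For a sweep this is $c$ and the at most two nodes $\bar v$. For $\Level(u,i)$ it is $\{u,e\}$. For $\Addr(u,z)$ it is $u$ and the frame. In particular, a sweep does not touch the members of $c$, and a handle for $z\notin X_0$ does not touch $z$.

By recursion we give each gadget a tree decomposition with its interface in the root bag. Each sub-gadget is attached to a bag that contains its interface.
\begin{itemize}
\item For $\Level(u,i)$, use a path of bags $\{u,e,w_{j-1},w_j\}$, or the single bag $\{u,e\}$ if $i=0$.
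\item For $\Addr(u,z)$, the root bag is the interface. For each $r$, a child bag adds the constraint node and, if present, $u_r$.
\item For an equipped register, the root bag is the frame. Attach the path of bags $\{e,y_i,y_{i+1}\}$. For each member $z$ of $f$, attach a bag consisting of the frame and $z$.
\item For a sweep with $k\le3$, one bag holds the interface and the constraint node. For $k\ge4$, the root bag holds the interface and the fresh frame, at most seven nodes in all. For each pair from $U$, a child bag adds $u,u'$ and the constraint node.
\end{itemize}
The edge constraints in the reduction use bags consisting of the frame, two handles and a constraint node. The members of $c$ in $S_{k,j}$ use bags of size two. Every bag has at most ten nodes.\qed
\end{proof}

\end{document}
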